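\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{On lifting pluricanonical birationality from Albanese fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\dv{\operatorname{div}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cP{{\mathcal{P}}}
\newcommand\cT{{\mathcal{T}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\hA{{\widehat{A}}}
\newcommand\Xc{X_{\rm can}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\begin{abstract}
Let $X$ be a variety of general type with Albanese fiber $F$. We show that a general twist $|mK_X+P|$, $P\in\Pic^0(X)$, is birational exactly when $|mK_F|$ is, provided that $m=k+l$ with $k,l\ge2$, $|kK_F|$ generically finite and $|lK_F|$ non-empty. For two-dimensional $F$ we give conditions under which this equivalence holds for every twist and every $m\geq 3$, and we construct a threefold for which it fails when $m=3$.
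\end{abstract}
\maketitle

\section{\bf Introduction}

Let $r_n$ be the least integer such that the pluricanonical map $\varphi_m$ of every complex projective $n$-fold of general type is birational for all $m\ge r_n$. It exists by the work of Hacon--McKernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts}. One has $r_1=3$, $r_2=5$ and $27\le r_3\le 57$ (see \cite{Ch}).

Let $X$ be an irregular variety of general type. Its {\it Albanese fiber} $F$ is a connected component of a general fiber of the Albanese map. Since the work of Chen and Hacon \cite{CH}, the pluricanonical systems of $X$ have been expected to behave like those of $F$. The map $\varphi_m$ is known to be birational for $m\ge3$ if $\dim F=0$ \cite{CH,JLT}, for $m\ge 4$ if $\dim F=1$ \cite{JS}, and for $m=6$ if $\dim F=2$ \cite{Su}. For irregular threefolds, the case $m=6$ was settled by Chen, Chen and Jiang \cite{CCJ} and the case $m=5$ in \cite{CCCJ}, where it is asked whether $m\geq r_n$ suffices for all irregular $(n+1)$-folds \cite[Question 1.2]{CCCJ}. Jiang \cite[Theorem 1.5]{Ji} obtained $m=5$ in all dimensions when $F$ is a regular surface with $p_g>0$.

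For fibers of arbitrary dimension, the closest earlier criterion is \cite[Proposition 4.3]{Ji}. It starts from a system $|kK_F|$ which is already birational, assumes a regularity condition on $X$, and reaches a conclusion in a degree larger than $k$. Our main result loses no degree, and its hypotheses concern $F$ alone.

\begin{thm}\label{main}
Let $X$ be a nonsingular projective variety of general type with Albanese fiber $F$. Let $m=k+l$ with $k,l\ge 2$. Assume that $|kK_F|$ gives a generically finite map and that $P_l(F)>0$. Then, for general $P\in\Pic^0(X)$, the system $|mK_X+P|$ is birational if and only if $|mK_F|$ is birational.
\end{thm}

An $(a,b)$ surface is a surface of general type whose minimal model has $K^2=a$ and $p_g=b$. In the next two statements $\dim X$ is arbitrary.

\begin{cor}\label{low}
Let $X$ be of general type with Albanese fiber $F$, and let $P\in \Pic^0(X)$ be general.
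\begin{itemize}
\item[(1)] If $F$ is a surface other than a $(1,0)$ surface, then $|4K_X+P|$ is birational if and only if $F$ is not a $(1,2)$ surface.
\item[(2)] If $F$ is a threefold, then $|mK_X+P|$ is birational for all $m\ge\max\{r_3,50\}$, and in particular for all $m\ge57$.
\end{itemize}
\end{cor}

When $F$ is a surface we can often treat every twist, including $P=\OO_X$. Put $V^0=\{P\in\Pic^0(X) : |K_X+P|\neq\emptyset\}$. By \cite{GL}, its components are translates of abelian subvarieties. We say that $V^0$ {\it generates} if the sum of these abelian subvarieties is $\Pic^0(X)$. A criterion for this in terms of $F$ is given in \cite[Theorem 1.3]{Ji}.

\begin{thm}\label{surf}
Let $X$ be a nonsingular projective irregular variety of general type whose Albanese fiber $F$ is a surface. Assume that either $m\ge4$ and $V^0$ generates, or $m=3$ and $V^0=\Pic^0(X)$. Then, for every $P\in\Pic^0(X)$, the system $|mK_X+P|$ is birational if and only if $|mK_F|$ is birational.
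\end{thm}

Under these hypotheses, then, the only exceptions to birationality are those of Bombieri's theorem \cite{Bo}. This should be compared with \cite[Theorem 3.1]{Ji}, where $|K_F|$ is assumed to be birational.

Example \ref{ex} is an irregular threefold of volume $1$ for which $|3K_F|$ is birational but no $|3K_X+P|$ is. It shows that $l=1$ cannot be allowed in Theorem \ref{main}, and that the condition on $V^0$ cannot be dropped from Theorem \ref{surf} when $m=3$.

These results do not settle \cite[Question 1.2]{CCCJ}. Theorem \ref{main} says nothing about the particular twist $P=\OO_X$, nor about degrees $m$ which have no decomposition of the required kind.

\section{\bf Proof of the main theorem}

\subsection{Reductions}\label{reduc}
Let $a:X\to A$ be the Albanese map, let $X\to Y$ be the fibration in its Stein factorization, and put $\hA=\Pic^0(A)=\Pic^0(X)$. We write $\varphi_{j,P}$ for the map given by $|jK_X+P|$. We use the following remarks.
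\begin{itemize}
\item[(1)] All our statements are birational. So we may replace $X$ by a higher model, and we assume that the map $\rho:X\to\Xc$ to the canonical model is a morphism. Since $\Xc$ has rational singularities, $a$ factors through $\rho$.

\item[(2)] If $\varphi_{m,P}$ is birational, then so is its restriction to $F$, and hence so is $|mK_F|$. Thus only the ``if'' parts of Theorems \ref{main} and \ref{surf} need proof.

\item[(3)] Put $E_j=a_*\omega_X^{j}$. If $P_j(F)>0$, then $a^*E_j\to\omega_X^j$ defines a rational map $\psi_j:X\dashrightarrow\bP(E_j)$ over $A$. It separates distinct general fibers of $X\to Y$ and restricts to the $j$-canonical map on $F$. So $\psi_j$ is generically finite exactly when $|jK_F|$ is, and then the two have the same degree.
\end{itemize}

\subsection{Definitions and lemmas}\label{defs}
A coherent sheaf $\cF$ on $A$ is $IT^0$ if $\cF\otimes P$ has no higher cohomology for any $P\in\hA$. This property passes to direct summands. We need the following known facts.

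\begin{lem}\label{it}
\begin{itemize}
\item[(1)] $E_j$ is $IT^0$ for $j\ge2$ {\rm(}see \cite{CH,LPS}{\rm)}.
\item[(2)] Let $b:T\to A$ be a morphism from a nonsingular projective variety. Let $M$ be a divisor on $T$ which is numerically the sum of a nef and big $\bQ$-divisor and an SNC divisor with coefficients in $[0,1)$. Then $b_*\OO_T(K_T+M)$ is $IT^0$, by Kawamata--Viehweg vanishing.
\item[(3)] Let $\cF\neq0$ be $IT^0$. Then $h^0(\cF\otimes P)$ is positive and independent of $P$. For every $t\in A$, the values at $t$ of the sections of the sheaves $\cF\otimes P$, $P\in\hA$, span $\cF\otimes \bC(t)$ \cite[Proposition 2.13]{PP}. Moreover $\OO_{\bP(\cF)}(1)$ is ample \cite{De2}.
\end{itemize}
\end{lem}

Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$. For $x\in X$, let $\cP_x$ be its restriction to $\{a(x)\}\times\hA$. Suppose that $j\geq2$ and $P_j(F)>0$. Then
$$V_j=p_{2*}(p_1^*E_j\otimes\cP)$$
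is a vector bundle on $\hA$ whose fiber at $P$ is $H^0(X,jK_X+P)$. Let $X_j\subset X$ be the open set on which $a^*E_j\to\omega_X^j$ is surjective. After choosing a basis of $\omega_X\otimes\bC(x)$, evaluation at $x$ is a homomorphism
$$e_{j,x}:V_j\longrightarrow\cP_x .$$
By Lemma \ref{it}(3), it is non-zero for $x\in X_j$.

\begin{defn}
For $x\in X_j$, let $N_{j,x}\subset V_j$ be the kernel of $e_{j,x}$, and let $D_{j,x}$ be the largest effective divisor on $\hA$ along which $e_{j,x}$ vanishes.
\end{defn}

The divisors $D_{j,x}$ record the fixed components of $|jK_X+P|$ which move with $P$. They were studied in \cite{BLNP}, \cite[Section 4]{CCCJ} and \cite[Section 4]{Ji}, and they are the obstruction to the usual argument of \cite{CH,PP} with products of twisted sections. We shall use them to locate the point $\psi_j(x)$.

\begin{lem}\label{recover}
Let $x,y\in X_j$ satisfy $N_{j,x}=N_{j,y}$. Then $D_{j,x}\equiv D_{j,y}$. If in addition $D_{j,y}\le D_{j,x}$, then $a(x)=a(y)$, $e_{j,y}=c\,e_{j,x}$ for some $c\in\bC^*$, and $\psi_j(x)=\psi_j(y)$.
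\end{lem}
\begin{proof}
The maps $e_{j,x}$ and $e_{j,y}$ identify the double dual of $V_j/N_{j,x}$ with $\cP_x(-D_{j,x})$ and with $\cP_y(-D_{j,y})$. This gives the numerical equivalence. If $D_{j,y}\le D_{j,x}$, the two divisors are therefore equal, and we get an isomorphism $c:\cP_x\to\cP_y$ with $e_{j,y}=c\,e_{j,x}$. Hence $a(x)=a(y)$ and $c$ is a constant. By Lemma \ref{it}(3), the linear forms on $E_j\otimes\bC(a(x))$ given by evaluation at $y$ and at $x$ also differ by the factor $c$. So $\psi_j(x)=\psi_j(y)$.
\end{proof}

Conversely, if $\psi_j(x)=\psi_j(y)$, then $a(x)=a(y)$ and $e_{j,y}$ is a constant multiple of $e_{j,x}$.

\subsection{Multiplication maps}\label{mult}
Let $m=k+l$, where $k,l\ge2$ and $P_k(F),P_l(F)>0$. Fix $P\in\hA$ and let $\iota_P$ be the involution $Q\mapsto P-Q$ of $\hA$. Since $\cP\otimes(1\times\iota_P)^*\cP\cong p_1^*P$, multiplication of sections gives a homomorphism
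$$V_k\otimes\iota_P^*V_l\longrightarrow H^0(X,mK_X+P)\otimes\OO_{\hA}.$$
Its composition with evaluation at $x$ is $e_{k,x}\otimes\iota_P^*e_{l,x}$. In particular $|mK_X+P|$ has no base points in $X_k\cap X_l$.

\begin{lem}\label{prod}
Let $x,y\in X_k\cap X_l$ satisfy $\varphi_{m,P}(x)=\varphi_{m,P}(y)$. Then $N_{k,x}=N_{k,y}$, $N_{l,x}=N_{l,y}$ and
\begin{equation}\label{sum}
D_{k,x}+\iota_P^*D_{l,x}=D_{k,y}+\iota_P^*D_{l,y}.
\end{equation}
\end{lem}
\begin{proof}
The homomorphisms $e_{k,x}\otimes\iota_P^*e_{l,x}$ and $e_{k,y}\otimes\iota_P^*e_{l,y}$ to $\OO_\hA$ differ by a non-zero constant. Proportional non-zero decomposable tensors have proportional factors. So the kernels agree at the generic point of $\hA$, and hence everywhere, because they are saturated. Along any prime divisor of $\hA$, the vanishing order of a tensor product is the sum of the vanishing orders of the factors. This gives \eqref{sum}.
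\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume that $|mK_F|$ is birational. Choose a dense open set $U\subset X_k\cap X_l\subset X_m$ on which $\psi_m$ is injective and $\psi_k$ has finite fibers. The maps $\varphi_{m,P}$ form a morphism
$$\Phi:U\times\hA\longrightarrow\bP(V_m)$$
over $\hA$. It suffices to show that $\Phi$ is birational onto its image. The idea is that, by \eqref{sum}, a point which $\varphi_{m,P}$ does not separate from a fixed point $x$ depends rationally on $P$. As $X$ is of general type, such a point cannot move.
\medskip

{\it Step 1}. The map $(\psi_k,\Phi)$ is injective on a dense open set $\Omega\subset U\times\hA$.

Let $x,y\in U$ satisfy $\psi_k(x)=\psi_k(y)$, and suppose that $\varphi_{m,P}(x)=\varphi_{m,P}(y)$ for all $P$. Then $a(x)=a(y)$ and $e_{k,y}=c\,e_{k,x}$ for a constant $c$. Lemma \ref{prod} gives $N_{l,x}=N_{l,y}$ and $D_{l,x}=D_{l,y}$. So $e_{l,y}=c'e_{l,x}$ for a constant $c'$, by Lemma \ref{recover}. At each $P$ the forms $e_{m,y}$ and $e_{m,x}$ are proportional. Testing them on a product of sections which does not vanish at $x$, we see that the factor is $cc'$. Thus $e_{m,y}=cc'e_{m,x}$. By Lemma \ref{recover}, $\psi_m(x)=\psi_m(y)$, and so $x=y$.

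For a given $x\in U$ there are finitely many $y\in U\setminus\{x\}$ with $\psi_k(y)=\psi_k(x)$. We have just shown that each of them is separated from $x$ by $\varphi_{m,P}$ for all $P$ outside a proper closed subset. Hence the constructible set of points of $U\times\hA$ which are not alone in their fiber of $(\psi_k,\Phi)$ is not dense. This gives $\Omega$.
\medskip

{\it Step 2}. A family of points not separated from a fixed point.

Suppose that $\Phi$ is not birational. Shrink $\Omega$ so that $\Phi|_\Omega$ is flat onto a locally closed subvariety of $\bP(V_m)$. The fiber product of $\Omega$ with itself over this subvariety has an irreducible component $\Gamma$ other than the diagonal, and $\Gamma$ dominates both factors. We write its points as triples $(x,y,P)$.

Take a very general point $(x,y_0,P_0)\in\Gamma$. Then $y_0\ne x$, the point $y_0$ is very general in $X$, and the first projection $\Gamma\to\Omega$ is smooth at $(x,y_0,P_0)$. Let $Z\subset\Omega$ be the irreducible component through $(y_0,P_0)$ of
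$$\{(y,P) : (x,y,P)\in\Gamma\}.$$
Then $Z$ dominates $\hA$, and $\varphi_{m,P}(y)=\varphi_{m,P}(x)$ for all $(y,P)\in Z$.
\medskip

{\it Step 3}. The projection $Z\to\hA$ is birational.

Let $(y,P)\in Z$. By Lemmas \ref{prod} and \ref{recover} we have $N_{k,y}=N_{k,x}$ and $D_{k,y}\equiv D_{k,x}$. By \eqref{sum},
\begin{equation}\label{split}
D_{k,y}=D'+\iota_P^*D''\quad\text{with}\quad 0\le D'\le D_{k,x},\quad 0\le D''\le D_{l,x}.
\end{equation}
There are only finitely many pairs of subdivisors $(D',D'')$. Consider those with $D'+\iota_P^*D''\equiv D_{k,x}$, a condition which does not depend on $P$. For such a pair, \eqref{split} holds as soon as $e_{k,y}$ vanishes along $D'+\iota_P^*D''$. These divisors form a flat projective family over $Z$, so this is a closed condition on $(y,P)$. Since $Z$ is irreducible, a single pair $(D',D'')$ satisfies \eqref{split} on all of $Z$.

Now let $(y,P)$ and $(y',P)$ be points of $Z$. Then $N_{k,y}=N_{k,y'}$ and $D_{k,y}=D_{k,y'}$, so $\psi_k(y)=\psi_k(y')$ by Lemma \ref{recover}. Also $\Phi(y,P)=\Phi(y',P)$. Step 1 gives $y=y'$. Thus $Z\to\hA$ is dominant and injective, hence birational.
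\medskip

{\it Step 4}. Conclusion.

By Step 3, the closure $R$ of the image of $Z$ in $X$ is rationally dominated by $\hA$. Pluricanonical forms on a resolution of $R$ pull back to sections of tensor powers of the trivial bundle $\Omega^1_\hA$. So the ratio of two non-zero forms of the same degree is constant. On the other hand, $R$ contains the very general point $y_0$, and every subvariety of $X$ through such a point is of general type. Hence $R=\{y_0\}$.

It follows from \eqref{split} that $\iota_P^*D''$ is the same divisor for all $P$ in a dense open subset of $\hA$. So $D''=0$ and $D_{k,y_0}\le D_{k,x}$. Lemma \ref{recover} gives $\psi_k(y_0)=\psi_k(x)$. But $(x,P_0)$ and $(y_0,P_0)$ are distinct points of $\Omega$ with the same image under $\Phi$. This contradicts Step 1. \qed

\subsection{Proof of Corollary \ref{low}}\label{bomb}
We recall Bombieri's theorem, as completed by later authors (see \cite{Bo} and \cite[Theorem 2.1]{CCCJ}). For a surface $F$ of general type and $j\ge3$, the system $|jK_F|$ is birational, except when $F$ is a $(1,2)$ surface and $j=3,4$, or $F$ is a $(2,3)$ surface and $j=3$. In these cases it has degree $2$. By Xiao \cite{Xi}, $|2K_F|$ is generically finite unless $F$ is a $(1,0)$ surface. So (1) is the case $k=l=2$ of Theorem \ref{main}.

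If $F$ is a threefold, then $P_{12}(F)>0$ by \cite[Theorem 1.1]{CC}, and $|kK_F|$ is generically finite for $k\ge38$ by \cite[Theorem 1.3]{Zh}. Hence Theorem \ref{main} applies to every $m\ge50$, with $l=12$. This proves (2). \qed
\medskip

For a particular fiber the theorem can give the exact answer. Suppose that $F$ is birational to a general $X_{46}\subset\bP(4,5,6,7,23)$, the threefold responsible for $r_3\geq27$. The four monomials of degree $16$ are algebraically independent, and $P_l(F)>0$ for $l\ge4$. So Theorem \ref{main} applies to all $m\geq20$. Thus a general $|mK_X+P|$ is birational precisely for $m=23$ and $m\ge27$, just as on $F$.

\section{\bf Albanese fibers of dimension two}

In this section $F$ is a surface. Its canonical model $S$ is a general fiber of $\Xc\to Y$. We put $h=\rho^*K_{\Xc}$, so that $K_X-h$ is an effective exceptional $\bQ$-divisor. A prime divisor is {\it horizontal} if it dominates $Y$. For a rational map $\varphi$ on $X$, we write $\bC(\varphi)\subset\bC(X)$ for the function field of its image.

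\subsection{Two lemmas}
The first lemma is the eigenspace argument of \cite{CCJ} and \cite[Proposition 3.1]{CCCJ}.

\begin{lem}\label{inv}
Let $m\geq 2$ and assume that $|mK_F|$ is birational. If $\bC(\varphi_{m,P})$ contains $\bC(a)$ and has index at most $2$ in $\bC(X)$, then $\varphi_{m,P}$ is birational.
\end{lem}
\begin{proof}
Otherwise $\bC(\varphi_{m,P})$ is the fixed field of a birational involution over $A$, which splits $E_m$ as $E_m^+\oplus E_m^-$. Both summands are non-zero because $\psi_m$ is birational. By Lemma \ref{it}, both have non-zero sections after twisting by $P$. The ratio of these sections is an anti-invariant element of $\bC(\varphi_{m,P})$, a contradiction.
\end{proof}

\begin{lem}\label{ext}
Let $\Theta$ be an effective $\bQ$-divisor on $X$ with SNC support, and let $T$ be a component with integral coefficient. Assume that $2K_X-\Theta$ and its restriction to $T$ are nef and big. Put $M=2K_X-\lfloor\Theta\rfloor$ and assume that $a_*\OO_T(K_T+M|_T)\ne0$. Then, for every $P\in\hA$, the divisor $K_X+M+T+P$ has a section which does not vanish identically on $T$.
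\end{lem}
\begin{proof}
We have $M=(2K_X-\Theta)+\{\Theta\}$. So $H^0(T,K_T+M|_T+P)\neq0$ by Lemma \ref{it}, and $H^1(X,K_X+M+P)=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\subsection{The tricanonical map over the bicanonical image}
The next result needs no assumption on $V^0$.

\begin{prop}\label{key}
Assume that $p_g(F)>0$ and that $|3K_F|$ is birational. Then, for every $P\in\hA$, the fields $\bC(\psi_2)$ and $\bC(\varphi_{3,P})$ generate $\bC(X)$.
\end{prop}

\begin{proof}
Suppose that they generate a proper subfield $L$. Since $p_g(S)>0$, the system $|2K_S|$ is base point free (see \cite[Chapter VII, Theorem 7.4]{BHPV}). In particular $\bC(X)$ is finite over $L$. Choose a nonsingular projective model $W$ of $L$ and modify $X$ so that $\psi_2$ factors into morphisms
$$X\stackrel{\pi}{\longrightarrow}W\longrightarrow\bP(E_2).$$
We may assume that $W$ also maps to $Y$. Let $b:W\to A$ be the induced morphism, let $W_0=\pi(F)$, and let $H$ be the pull-back of $\OO(1)$ to $W$. Then $H$ is nef and big by Lemma \ref{it}(3). There is an inclusion $\pi^*H\subset\omega_X^2$, and $\pi^*H|_F$ is the pull-back of $2K_S$.
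\medskip

{\it Step 1}. We have $H^0(W_0,K_{W_0}+H)=0$.

The trace gives $\pi_*\omega_X=\omega_W\oplus\cT$. Hence
$$a_*(\omega_X\otimes\pi^*H)=\cG_0\oplus\cG_1,\qquad \cG_0=b_*(\omega_W\otimes H),\quad\cG_1=b_*(\cT\otimes H).$$
This is an $IT^0$ subsheaf of $E_3$ with the same generic fiber. If $\cG_1=0$, then the birational map $\psi_3$ would factor through $W$. So $\cG_1\ne0$. If also $\cG_0\ne0$, take non-zero sections of $\cG_0\otimes P$ and $\cG_1\otimes P$. They are linearly independent over $L$, so their ratio does not lie in $L$. This contradicts $\bC(\varphi_{3,P})\subset L$. Hence $\cG_0=0$.
\medskip

{\it Step 2}. A canonical divisor of $S$ descends to a model of $W_0$.

Let $\Sigma$ be the normalization of the bicanonical image of $S$ in $\bC(W_0)$. There are a birational morphism $W_0\to\Sigma$ and a finite morphism $p:S\to\Sigma$. We also write $H$ for the hyperplane class on $\Sigma$. Then $p^*H\sim 2K_S$ and $H^0(\Sigma,H)=H^0(S,2K_S)$.

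By generic vanishing \cite{Ha}, the non-zero sheaf $a_*\omega_X$ has a twist with a section. So we can choose $0\ne\eta\in H^0(X,K_X+Q)$ for some $Q\in\hA$. Let $\Delta_0$ be the divisor of $\eta$ on $\Xc$ and put $D=\Delta_0|_S$. Let $\ell$ be the largest integral Weil divisor on $\Sigma$ with $p^*\ell\le D$. We claim that $D=p^*\ell$.

Fix $0\ne s\in H^0(X,2K_X+P-Q)$. For $u\in H^0(X,3K_X+P)$ we have $u/(\eta s)\in L$. So if $u|_S\neq0$, then $\dv(u|_S)=D+p^*N$ for an integral divisor $N$ on $\Sigma$. The definition of $\ell$ gives $-N\le\ell$. Therefore every $u$ vanishes on $D-p^*\ell$.

Suppose that the claim fails. As $S$ is a general fiber, some horizontal component $T$ of $\Delta_0$ is then a fixed component of $|3K_{\Xc}+P|$. Let $\mu$ be its multiplicity in $\Delta_0$. We also write $T$ for its strict transform on $X$. There are two cases.
\smallskip

{\it Case 1. Either $\mu\ge2$, or $\Delta_0$ has another horizontal component.}

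If $\mu\geq2$, put $\Delta=\frac1\mu\Delta_0$ and let $C$ be any component of $T|_S$.

If $\mu=1$, we use that $D$ is connected. Choose a component $C$ of $T|_S$ and a horizontal component $T'\ne T$ of $\Delta_0$ with $T'|_S\cdot C>0$. Over the generic point of $Y$ the variety $\Xc$ has only Du Val singularities, so some multiple $iT'$ is Cartier near $S$. Take $j>0$ such that $\OO(jK_{\Xc}+iT')$ is globally generated, and let $G$ be the divisor of a general section. For a small rational $\epsilon>0$, put
$$\Delta=\Delta_0+\epsilon(G-iT')\equiv(1+j\epsilon)K_{\Xc}.$$
This divisor is effective and $\bQ$-Cartier. We may assume that the strict transform of $G$ on $X$ is a general member of a base point free system. Its restriction to $F$ is then the pull-back of $G|_S$.

In both situations put $\Theta=\rho^*\Delta+2(K_X-h)$. We may assume that $\Theta$ has SNC support. The coefficient of $T$ in $\Theta$ is $1$, and $2K_X-\Theta$ is numerically a positive multiple of $h$. Let $M=2K_X-\lfloor\Theta\rfloor$ and let $\widetilde C\subset F$ be the strict transform of $C$. If $\mu\ge2$, then
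$$M\cdot\widetilde C\ge(2-\tfrac1\mu)K_S\cdot C>1.$$
If $\mu=1$, then $G$ has coefficient $\epsilon$ in $\{\Theta\}$, and so
$$M\cdot \widetilde C\ge(1-j\epsilon)K_S\cdot C+\epsilon\, G|_S\cdot C=K_S\cdot C+i\epsilon\, T'|_S\cdot C>1.$$
Thus $M\cdot\widetilde C\ge2$ and $H^0(\widetilde C,K_{\widetilde C}+M)\ne0$. The curve $\widetilde C$ is a connected component of a general fiber of $a|_T$, so Lemma \ref{ext} applies. Since $\lfloor\Theta\rfloor-T$ is effective and does not contain $T$, we get a section of $3K_X+P$ which does not vanish on $T$. This is a contradiction.
\smallskip

{\it Case 2. $D=T|_S$.}

Now every section of $3K_X+P$ restricts to an element of $\eta\cdot H^0(S,2K_S)$. We use Kawamata's tie-breaking. After modifying $X$, choose an effective $\bQ$-divisor $B$ with coefficients less than $1$ such that $h-B$ is ample and
$$\Theta_t=t\rho^*\Delta_0+2(K_X-h)+B,\qquad 0\le t\le1,$$
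has SNC support. Perturbing $B$, we may assume that $\lfloor\Theta_t\rfloor$ jumps along only one component at a time. For all these $t$, the class $2K_X-\Theta_t\equiv(2-t)h-B$ is ample.

Consider the decreasing family of subspaces
$$\Lambda_t=H^0(F,3K_F-\lfloor\Theta_t\rfloor|_F)\subset H^0(F,3K_F)=H^0(S,3K_S).$$
Since $S$ is Gorenstein, $(K_X-h)|_F$ and $\rho^*\Delta_0|_F$ are integral divisors. Hence $\Lambda_0=H^0(S,3K_S)$ and $\Lambda_1=\eta\cdot H^0(S,2K_S)\ne\Lambda_0$. Let $t$ be the first value with $\Lambda_t\ne\Lambda_0$, and let $T_1$ be the component which jumps at $t$. Then $T_1$ is horizontal. An element of $\Lambda_0\setminus\Lambda_t$ restricts to a non-zero section of $K_{T_1}+M$ on $T_1\cap F$, where $M=2K_X-\lfloor\Theta_t\rfloor$. So Lemma \ref{ext} applies to $\Theta_t$ and $T_1$. It gives a section of $3K_X+P$ whose restriction to the general fiber $F$ is not in $\Lambda_t$. As $\Lambda_t\supset\Lambda_1$, this is again a contradiction. The claim is proved.
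\medskip

{\it Step 3}. A numerical contradiction.

Since $p^*\ell\sim K_S$, the group $H^i(\Sigma,j\ell)$ is a direct summand of $H^i(S,jK_S)$ for all $i$ and $j$. The section $\eta^2|_S$ comes from $H^0(\Sigma,H)$, so $2\ell\sim H$. Therefore $H^1(\Sigma,-\ell)=0$, and $H$ has no higher cohomology. Also $\Sigma$ has rational singularities, by \cite[Proposition 5.13]{KM}.

Let $C\in|H|$ be general. It is a smooth irreducible curve, of genus $g$ say, in the smooth locus of $\Sigma$. On $W_0$ we have $H^0(K_{W_0}+C)=0$ by Step 1, and $H^1(K_{W_0}+C)=0$ by vanishing. Hence $p_g(W_0)=0$ and $q(W_0)=g$, so $\chi(\OO_\Sigma)=1-g$. It follows that
$$K_S^2+\chi(\OO_S)=h^0(\Sigma,H)=\chi(\OO_\Sigma)+\chi(C,H|_C)=H^2+2-2g.$$
On the other hand, $H^1(\Sigma,\ell-C)=0$ gives
$$p_g(S)\ge h^0(\Sigma,\ell)\ge h^0(C,\ell|_C)\ge\tfrac12H^2+1-g.$$
Together these give
$$K_S^2+\chi(\OO_S)\le 2p_g(S).$$
If $q(S)>0$, this contradicts Debarre's inequality $K_S^2\ge2p_g(S)$ \cite{De1}. If $q(S)=0$, it reads $K_S^2\le p_g(S)-1$. By Noether's inequality, $F$ is then a $(1,2)$ or a $(2,3)$ surface. This is impossible, since $|3K_F|$ is birational.
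\end{proof}

\subsection{Proof of Theorem \ref{surf}}
Assume that $|mK_F|$ is birational and put $L=\bC(\varphi_{m,P})$. Since $V^0\ne\emptyset$, we have $p_g(F)>0$.
\medskip

{\it Step 1}. We have $D_{2,x}=0$ for general $x\in X$.

This argument is due to Tirabassi \cite{Ti}. Let $\tau+B$ be a component of $V^0$, where $B\subset\hA$ is an abelian subvariety. A general point $x$ is not a base point of $|K_X+Q|$ for $Q$ in a dense open subset of $\tau+B$. Every element of $2\tau+B$ is a sum of two elements of this subset. So $e_{2,x}$ vanishes nowhere on $2\tau+B$. An effective divisor which misses a translate of $B$ is invariant under $B$. Since $V^0$ generates, $D_{2,x}$ is invariant under $\hA$ and hence is zero.
\medskip

{\it Step 2}. The case $m=3$.

Here $V^0=\hA$. Let $U\subset X_2$ be a dense open set whose points $x$ satisfy $D_{2,x}=0$ and are not base points of a general $|K_X+Q|$. Let $x,y\in U$ have the same image under $\varphi_{3,P}$. For general $Q$, multiply by a section of $K_X+Q$ which vanishes at neither point. This shows that $e_{2,x}$ and $e_{2,y}$ have the same kernel at $P-Q$. So $N_{2,x}=N_{2,y}$, and $\psi_2(x)=\psi_2(y)$ by Lemma \ref{recover}. Hence $L\supset\bC(\psi_2)$, and $L=\bC(X)$ by Proposition \ref{key}.
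\medskip

{\it Step 3}. The case $m\ge4$.

Apply Lemmas \ref{prod} and \ref{recover} with $k=m-2$ and $l=2$. By Step 1 they give $L\supset\bC(\psi_{m-2})$. If $m\ge5$, then $\deg\psi_{m-2}\le2$ by \ref{bomb}. The same holds if $m=4$ and $F$ is a $(2,3)$ surface, since such a surface is a double plane under $|K_F|$. In these cases Lemma \ref{inv} applies.

In the remaining case $m=4$ and $|3K_F|$ is birational. Multiplying by a section of $K_X+Q$, where $Q\in V^0$, we see that $L\supset\bC(\varphi_{3,P-Q})$. So $L=\bC(X)$ by Proposition \ref{key}. \qed
\medskip

We end with the example announced in the introduction. It uses a $\bP^2$-bundle of the kind studied by Catanese and Ciliberto \cite{CaCi}.

\begin{exmp}\label{ex}
Let $\omega$ be a primitive cube root of unity. The cyclic permutation of coordinates and $\operatorname{diag}(1,\omega,\omega^2)$ generate the Heisenberg group of order $27$ in $SL_3(\bC)$. Its quotient $G\cong(\bZ/3)^2$ by the center acts on $\bP^2$, and acts by translations on the cubic $E'=\{y_0^3+y_1^3+y_2^3=0\}$. Thus
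$$T=(\bP^2\times E')/G$$
is a $\bP^2$-bundle over the elliptic curve $E=E'/G$. If $3$ divides $i+j$, the center acts trivially on $\OO_{\bP^2}(i)\boxtimes\OO_{E'}(j)$, which therefore descends to a line bundle $\OO(i,j)$ on $T$. We have $\omega_T=\OO(-3,0)$. For $i\ge0$, $j>0$ and any $P\in\Pic^0(E)$, higher cohomology vanishes and
\begin{equation}\label{count}
h^0(T,\OO(i,j)\otimes P)=\frac j3\binom{i+2}{2}.
\end{equation}

Let $C_1,C_2\in|\OO(3,0)|$ be general members of the pencil spanned by $x_0^3+x_1^3+x_2^3$ and $x_0x_1x_2$. They are smooth and meet transversally along the image $\Lambda$ of $\{(1:-1:0)\}\times E'$. For general $c\in\bC$, define $B\in|\OO(1,2)|$ by
$$\sum_{i\in\bZ/3}x_i(y_i^2+c\,y_{i+1}y_{i+2})=0 .$$
This is a $\bP^1$-bundle over $E$. On $\Lambda\cong E'$ its equation becomes
$$(y_0-y_1)(y_0+y_1-cy_2)=0,$$
which has six distinct solutions. So $B$ is transversal to $\Lambda$. By Bertini's theorem on $B$, the divisor $B+C_1+C_2$ has simple normal crossings.

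Let $\pi:X\to T$ be the bidouble cover (see \cite{Ca}) with branch divisors $C_1,C_2,B$ and
$$\pi_*\OO_X=\OO_T\oplus\OO(-2,-1)^{\oplus2}\oplus\OO(-3,0).$$
It is smooth apart from six points of type $\frac12(1,1,1)$ over $B\cap\Lambda$, and $2K_X\sim\pi^*\OO(1,2)$ is ample. So $X$ is a minimal threefold of general type with $K_X^3=1$. The formula for $\pi_*\OO_X$ shows that $q(X)=1$ and that $X\to E$ has connected fibers. Hence $X\to E$ is the Albanese map. Its general fiber $F$ is a bidouble plane branched along two cubics and a line. This is a Kunev surface, with $K_F^2=p_g(F)=1$. In particular $|2K_F|$ is finite and $|3K_F|$ is birational.

On the other hand,
$$\pi_*\OO_X(3K_X)=\pi_*\omega_X\otimes\OO(1,2)=\OO(-2,2)\oplus\OO(0,3)^{\oplus2}\oplus\OO(1,2).$$
By \eqref{count}, $h^0(X,3K_X+P)=0+2+2=4$ for every $P\in\Pic^0(X)$. So $\varphi_{3,P}$ maps $X$ to $\bP^3$. Since $X$ is irregular, this map is never birational.
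\end{exmp}

\begin{thebibliography}{BHPV}

\bibitem[BLNP]{BLNP} M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi, {\it On the bicanonical map of irregular varieties}, J. Algebraic Geom. {\bf 21} (2012).

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bo]{Bo} E. Bombieri, {\it Canonical models of surfaces of general type}, Publ. Math. IH\'ES {\bf 42} (1973).

\bibitem[Ca]{Ca} F. Catanese, {\it On the moduli spaces of surfaces of general type}, J. Differential Geom. {\bf 19} (1984).

\bibitem[CaCi]{CaCi} F. Catanese, C. Ciliberto, {\it Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. {\bf 2} (1993).

\bibitem[CCCJ]{CCCJ} J.-J. Chen, J. A. Chen, M. Chen, Z. Jiang, {\it On quint-canonical birationality of irregular threefolds}, Proc. London Math. Soc. {\bf 122} (2021); arXiv:1904.02053.

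\bibitem[CC]{CC} J. A. Chen, M. Chen, {\it Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010).

\bibitem[CCJ]{CCJ} J. A. Chen, M. Chen, Z. Jiang, {\it On 6-canonical map of irregular threefolds of general type}, Math. Res. Lett. {\bf 20} (2013); arXiv:1206.2804.

\bibitem[CH]{CH} J. A. Chen, C. D. Hacon, {\it Pluricanonical systems on irregular 3-folds of general type}, Math. Z. {\bf 255} (2007).

\bibitem[Ch]{Ch} M. Chen, {\it On minimal 3-folds of general type with maximal pluricanonical section index}, Asian J. Math. {\bf 22} (2018).

\bibitem[De1]{De1} O. Debarre, {\it In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France {\bf 110} (1982).

\bibitem[De2]{De2} O. Debarre, {\it On coverings of simple abelian varieties}, Bull. Soc. Math. France {\bf 134} (2006).

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, {\it Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. {\bf 4} (1991).

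\bibitem[Ha]{Ha} C. D. Hacon, {\it A derived category approach to generic vanishing}, J. Reine Angew. Math. {\bf 575} (2004).

\bibitem[HM]{HM} C. D. Hacon, J. McKernan, {\it Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. {\bf 166} (2006).

\bibitem[Ji]{Ji} Z. Jiang, {\it Cohomological support loci and pluricanonical systems on irregular varieties}, arXiv:2108.06956.

\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz, S. Tirabassi, {\it On the Iitaka fibration of varieties of maximal Albanese dimension}, Int. Math. Res. Not. (2013); arXiv:1111.6279.

\bibitem[JS]{JS} Z. Jiang, H. Sun, {\it Cohomological support loci of varieties of Albanese fiber dimension one}, Trans. Amer. Math. Soc. {\bf 367} (2015).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LPS]{LPS} L. Lombardi, M. Popa, C. Schnell, {\it Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. {\bf 22} (2020).

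\bibitem[PP]{PP} G. Pareschi, M. Popa, {\it Regularity on abelian varieties I}, J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem[Su]{Su} H. Sun, {\it Pluricanonical maps of varieties of Albanese fiber dimension two}, arXiv:1211.6602.

\bibitem[Ta]{Ta} S. Takayama, {\it Pluricanonical systems on algebraic varieties of general type}, Invent. Math. {\bf 165} (2006).

\bibitem[Ti]{Ti} S. Tirabassi, {\it On the tetracanonical map of varieties of general type and maximal Albanese dimension}, arXiv:1103.5236.

\bibitem[Ts]{Ts} H. Tsuji, {\it Pluricanonical systems of projective varieties of general type II}, Osaka J. Math. {\bf 44} (2007).

\bibitem[Xi]{Xi} G. Xiao, {\it Finitude de l'application bicanonique des surfaces de type g\'en\'eral}, Bull. Soc. Math. France {\bf 113} (1985).

\bibitem[Zh]{Zh} T. Zhang, {\it On generic finiteness of pluricanonical maps of threefolds of general type}, arXiv:2607.02066.

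\end{thebibliography}
\end{document}
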